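\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bone}{{\boldsymbol{1}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tp}{{\tilde p}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Compactly supported tight wavelet frames\\ with few generators in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charina, Putinar, Scheiderer and St\"ockler proved that every bivariate
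sub-QMF mask yields a compactly supported tight wavelet frame by the Unitary
Extension Principle (UEP), and that this fails in dimension three. We show
that in dimension $d=2$ the UEP can always be satisfied with $m+1$
generators, where $m=|\det M|$ and $M$ is the dilation matrix. This bound is
optimal for every $M$. Using the Oblique Extension Principle, we then remove
the restriction on the dimension. Every refinable function with a sub-QMF
mask yields a compactly supported tight wavelet frame with the maximal number
of vanishing moments and at most $c_dm$ generators, where $c_d$ depends only
on $d$. For every refinable function with stable translates, $m+c_d$
generators suffice. The proofs rest on two results on sums of squares. A
positive semi-definite $n\times n$ matrix of bivariate trigonometric
polynomials has a polynomial factorization $Q^*Q$ in which $Q$ has $n+1$
rows, and a strictly positive trigonometric polynomial in $d$ variables is a
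sum of $4^{d+3}$ hermitian squares, whatever its degree.
\end{abstract}

\noindent{\bf Math. Sci. Classification 2020:} 42C40, 65T60, 11E25, 14P99.

\section{Introduction}

The Unitary Extension Principle (UEP) of Ron and Shen \cite{RS} and the
Oblique Extension Principle (OEP) of \cite{CHS,DHRS} reduce the construction
of a compactly supported tight wavelet frame to the factorization of a
positive semi-definite matrix of trigonometric polynomials. Its size is
$m=|\det M|$, where $M$ is the dilation matrix, and each row of the factor
gives one frame generator. In one variable, the Fej\'er--Riesz theorem
provides a factor with $m$ rows. In $d$ variables one has to ask whether a
factor exists, and how many rows it needs.

Lai and St\"ockler \cite{LS} obtained UEP frames from sums of squares
representations of a single trigonometric polynomial, whose nonnegativity is
called the sub-QMF condition. Charina, Putinar, Scheiderer and St\"ockler
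\cite{CPSS} combined this with a theorem of Scheiderer \cite{Sch} and proved
that, for $d=2$, every sub-QMF mask admits a UEP frame. They also gave
counterexamples for $d=3$. Their existence theorem does not bound the number
of generators, and they list such estimates as an open problem. The study of
this number is continued in \cite{CPSS2} by means of system theory. Later
existence results for general masks in arbitrary dimension relax one of the
requirements. Hur, Lubberts and Okoudjou \cite{HLO}, extending \cite{LS},
obtain tight frames with at most $2^d(m+1)$ generators, but their masks are
rational, so the generators need not have compact support. Diao and Han
\cite{DH} obtain compact support and maximal vanishing moments for
quasi-tight frames, in which some terms of the Parseval identity may have a
negative sign.

On the algebraic side, strictly positive trigonometric polynomials are known
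to be sums of hermitian squares, see \cite{Dr04}, with a number of squares
that is estimated in terms of the polynomial. Positive semi-definite matrix
polynomials in two variables are treated by Dritschel \cite{Dr}, where the
stated number of squares grows with the degree; see also the addendum
\cite{DKMV}. We are not aware of an earlier bound that is independent of the
polynomial in either setting. For ordinary polynomials in two variables no
such bound exists \cite{CDLR}; see \cite{BGK} for recent results on other
surfaces.

The main goal of this paper is to obtain tightness, compact support, maximal
vanishing moments and a number of generators independent of the mask, all at
once and in every dimension. Section \ref{sec:sos} contains the algebra. In
subsection \ref{subsec:two} we prove a bivariate matrix Fej\'er--Riesz
theorem with the optimal number of rows. In particular, every nonnegative
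bivariate trigonometric polynomial is a sum of two hermitian squares. In
subsection \ref{subsec:positive} we show that $4^{d+3}$ hermitian squares
suffice for strictly positive polynomials in $d$ variables.

Section \ref{sec:frames} contains the results on frames. Theorem
\ref{th:UEP2} sharpens the existence theorem of \cite{CPSS} to the optimal
number of $m+1$ generators. Theorem \ref{th:main} extends existence to all
dimensions, with the OEP in place of the UEP and with the same refinable
function. It covers the counterexamples of \cite{CPSS}, and it shows that
positivity is the only obstruction to the polynomial OEP. The number of
generators is at most $c_dm$ in general and at most $m+c_d$ for stable
refinable functions, while at least $m-1$ are always needed. We do not
determine the best constant $c_d$ for $d\ge3$, and we do not bound the size
of the supports.

\section{Background and Notation}

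\subsection{Real algebraic geometry}

We mostly keep the notation of \cite{CPSS}. Let
$A=\C[T]=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$, with the involution $*$ that
conjugates coefficients and inverts each $z_j$. Elements of $A$ are viewed as
functions of $z=\be^{-i\omega}$ on the torus $\T^d$, and
$\bone=(1,\dots,1)$. The real-valued elements form the ring $\R[T]$.
Inequalities between functions refer to $\T^d$. On matrices, $*$ includes
transposition. A square matrix $U$ is \emph{unitary} if $U^*U=I$. For a
vector $x$ we write $|x|^2=\sum_jx_j^*x_j$, and a \emph{sum of $r$ hermitian
squares} is an element $|x|^2$ with $x\in A^r$.

We will use the substitution
\begin{equation}\label{eq:cayley}
 z_d=\frac{t-i}{t+i},\qquad t^*=t,\qquad
 \frac1{t+i}=\frac{1-z_d}{2i},\qquad \frac t{t+i}=\frac{1+z_d}2 .
\end{equation}
Applied to all variables, it identifies the quotient field of $\R[T]$ with
$\R(t_1,\dots,t_d)$. By Artin's theorem, the nonnegative elements of this
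field are sums of squares. We need the following theorem, see
\cite[Chapter XI, \S4]{Lam}.

\begin{Theorem}[Pfister]\label{th:pfister}
Let $K$ be a field of transcendence degree at most $n$ over $\R$, and let
$a_1,\dots,a_n\in K\setminus\{0\}$. The quadratic form
$\langle1,a_1\rangle\otimes\cdots\otimes\langle1,a_n\rangle$ represents every
nonzero sum of squares in $K$.
\end{Theorem}

The next consequence is due to Mah\'e \cite{Mahe}. We recall its short proof.

\begin{Theorem}[Mah\'e]\label{th:mahe}
In a finitely generated $\R$-algebra $B$ of dimension at most $d$ without
real points, $-1$ is a sum of $s_d=2^{d+1}+d-1$ squares.
\end{Theorem}

\begin{proof}
We may assume that $B$ is reduced, since $1$ plus a nilpotent element is the
square of a unit. For $d=0$, $B$ is a product of copies of $\C$. In general,
the total quotient ring of $B$ is a product of fields in which $-1$ is a sum
of squares, by the real Nullstellensatz. Theorem \ref{th:pfister} gives
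$-c^2=\sum_{j\le2^d}a_j^2$ in $B$, with a non-zero-divisor $c$. By induction,
$1+\sum_{j\le s_{d-1}}b_j^2=\lambda c^2$ with $\lambda\in B$. Writing
$\lambda=\mu^2-\nu^2$, we get
$-1=\sum b_j^2+\sum(\mu a_j)^2+(\nu c)^2$.
\end{proof}

We also use Kronecker's theorem, see \cite{Coq}: in a noetherian ring of
dimension $d$, every radical ideal is the radical of an ideal with $d+1$
generators.

\subsection{Wavelet tight frames}

Let $M\in\Z^{d\times d}$ be expansive, $m=|\det M|$, and
$G=2\pi M^{-T}\Z^d/2\pi\Z^d$. For a function $b$ on $\T^d$ and $\sigma\in G$,
put
$$
 b^\sigma(\be^{-i\omega})=b(\be^{-i(\omega+\sigma)}),\qquad
 b_M(\be^{-i\omega})=b(\be^{-iM^T\omega}).
$$
A \emph{mask} is an element $p\in A$ with $p(\bone)=1$. Its compactly
supported refinable function $\phi$ is given by
$\widehat\phi(M^T\omega)=p(\be^{-i\omega})\widehat\phi(\omega)$ and
$\widehat\phi(0)=1$. As in \cite{CPSS}, we assume $\phi\in L_2(\R^d)$. Then
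$$
 \Phi(\be^{-i\omega})=\sum_{\alpha\in\Z^d}|\widehat\phi(\omega+2\pi\alpha)|^2
$$
belongs to $\R[T]$, and $\phi$ is called \emph{stable} if $\Phi>0$. Given
$q_1,\dots,q_N\in A$, define compactly supported functions $\psi_j$ by
$\widehat\psi_j(M^T\omega)=q_j(\be^{-i\omega})\widehat\phi(\omega)$. They
generate a \emph{tight wavelet frame} if the functions
$m^{n/2}\psi_j(M^n\cdot-\alpha)$, with $1\le j\le N$, $n\in\Z$ and
$\alpha\in\Z^d$, satisfy the Parseval identity in $L_2(\R^d)$. The following
criterion is from \cite{DHRS}, see also \cite{CHS}.

\begin{Theorem}[OEP]\label{th:OEP}
Let $S\in\R[T]$ be nonnegative with $S(\bone)=1$. If
\begin{equation}\label{eq:OEP}
 \delta_{\sigma,\tau}S^\sigma-S_M\,p^{\sigma*}p^\tau
 =\sum_{j=1}^Nq_j^{\sigma*}q_j^\tau,\qquad\sigma,\tau\in G,
\end{equation}
then $\psi_1,\dots,\psi_N$ generate a tight wavelet frame.
\end{Theorem}

The UEP is the case $S=1$. It requires the \emph{sub-QMF condition}
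\begin{equation}\label{eq:subQMF}
 f_p:=1-\sum_{\sigma\in G}|p^\sigma|^2\ge0 .
\end{equation}
The frame has $\ell$ \emph{vanishing moments} if all $q_j$ are
$O(|\omega|^\ell)$ at $\omega=0$. In that case \eqref{eq:OEP} forces the
\emph{sum rules of order $\ell$}, that is, $p^\sigma=O(|\omega|^\ell)$ for
all $\sigma\ne0$. The order of the sum rules is therefore an upper bound for
the number of vanishing moments.

We work with the polyphase form of \eqref{eq:OEP}. Choose representatives
$\alpha_1,\dots,\alpha_m$ of $\Z^d/M\Z^d$. The matrix
$X=m^{-1/2}\bigl((z^{\alpha_k})^\sigma\bigr)_{k,\sigma}$ is unitary. For
$a,b\in A$, define a row $\tilde a\in A^{1\times m}$ and a matrix
$[b]\in A^{m\times m}$ by
$$
 a=m^{-1/2}\sum_{k=1}^mz^{\alpha_k}(\tilde a_k)_M,\qquad
 [b]_M=X\diag(b^\sigma)X^* .
$$
The map $a\mapsto\tilde a$ is bijective, and
$(a^\sigma)_{\sigma\in G}=\tilde a_MX$. The map $b\mapsto[b]$ is a
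$*$-homomorphism, which extends to continuous functions. Hence
\eqref{eq:OEP} is equivalent to
\begin{equation}\label{eq:FS}
 F_S:=[S]-S\,\tp^*\tp=Q^*Q,
\end{equation}
where $Q\in A^{N\times m}$ has the rows $\tilde q_j$. Comparing ranks gives
$N\ge m-1$. The sub-QMF condition says that $F_1\ge0$.

\section{Sums of squares of bounded length}\label{sec:sos}

Both results of this section are proved by starting with a rational
representation and removing its denominators by isometries. The first lemma
removes one variable from the denominators. It is a variant of the theorem of
Cassels \cite{Cas}, and its proof uses Kneser's neighboring lattices
\cite{Kne} and the idea of Harder's theorem on forms over polynomial rings.

Let $R$ be either the field $\C(z_1)$, or the ring $\mathcal R$ of all
quotients $a/D$ of trigonometric polynomials in $z_1,\dots,z_{d-1}$ with
$D>0$. Extend $*$ to $R[t]$ by $t^*=t$.

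\begin{Lemma}\label{lem:cassels}
Let $g\in R[t]$ have an invertible leading coefficient, and let
$x\in R[t]^k$ be such that $g$ and the entries of $x$ generate the unit
ideal. Assume that $\xi=x/g$ satisfies $|\xi|^2\in R[t]$. Then there is a
unitary matrix $U$ over $R[t,1/(gg^*)]$ such that $U\xi\in R[t]^k$, and
$Uy\in R[t]^k$ for all $y\in R[t]^k$ with $\xi^*y\in R[t]$.
\end{Lemma}

\begin{proof}
Let $L=\{w\in R[t]\xi+R[t]^k:\xi^*w\in R[t]\}$. Its elements have the form
$\lambda\xi+y$ with $\lambda$, $y$ and $\xi^*y$ polynomial in $t$. Thus
$w^*w'\in R[t]$ for all $w,w'\in L$. Let $\{\lambda\xi\}$ denote the proper
fraction that remains after the polynomial part of $\lambda\xi$ is
subtracted. Consider the $R$-linear map
$$
 \{\lambda\in R[t]:\deg\lambda<\deg g\}\longrightarrow
 (g^*)^{-1}R[t]/R[t],\qquad\lambda\mapsto\xi^*\{\lambda\xi\},
$$
between free modules of rank $\deg g$. We claim that it is bijective.

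Let $R=\C(z_1)$ and let $\lambda$ be in the kernel. Then
$w=\{\lambda\xi\}\in L$, so $|w|^2$ is both a polynomial and a proper
fraction. Hence $|w|^2=0$ and $w=0$. Thus $g$ divides $\lambda x$, so it
divides $\lambda$, and $\lambda=0$. For $R=\mathcal R$, the same argument
applies over $\C$ after evaluation at any point of $\T^{d-1}$. The
determinant of the map therefore has no zero on $\T^{d-1}$, and it is a unit
of $\mathcal R$. This proves the claim.

For each standard basis vector $\varepsilon_j$ we can now choose $\lambda_j$
with $w_j=\varepsilon_j+\{\lambda_j\xi\}\in L$. Then
$w_i^*w_j-\delta_{i,j}$ is a polynomial and a proper fraction, so it is zero.
Thus $U=(w_1,\dots,w_k)^*$ is unitary, and it maps $L$ into $R[t]^k$.
\end{proof}

\subsection{Matrix factorization in two variables}\label{subsec:two}

In this subsection $d=2$. The following lemma, an elementary instance of
strong approximation, says that unitarity puts no restriction on the values
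of a matrix polynomial on a line that misses the torus.

\begin{Lemma}\label{lem:lift}
Let $a\in\C$ with $0<|a|<1$. For every $V\in SL_k(\C[z_2^{\pm1}])$ there is a
unitary $U\in A^{k\times k}$ with $U(a,\cdot)=V$.
\end{Lemma}

\begin{proof}
The values at $z_1=a$ of the unitary matrices in $SL_2(\C[z_1^{\pm1}])$ form
a group $\Gamma$. It contains $SU(2)$ and $\Delta=\diag(a^n,a^{-n})$ for all
$n\ge1$. Let $O_\vartheta$ be the rotation by $\vartheta$. As $\vartheta$
runs from $0$ to $\pi/2$, the operator norm of $\Delta O_\vartheta\Delta$
passes continuously from $|a|^{-2n}$ to $1$. So $\Gamma$ contains matrices of
every norm $\ge1$, and the singular value decomposition gives
$\Gamma=SL_2(\C)$.

In particular, $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$
has a unitary lift for each $c\in\C$. Conjugation by $\diag(z_2^n,1)$ gives a
unitary lift of
$\left(\begin{smallmatrix}1&cz_2^n\\0&1\end{smallmatrix}\right)$ for each
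$n\in\Z$. Since $\C[z_2^{\pm1}]$ is euclidean, these matrices, placed in all
ordered pairs of coordinates, generate $SL_k(\C[z_2^{\pm1}])$.
\end{proof}

\begin{Theorem}\label{th:FR}
Let $d=2$, and let $F\in A^{n\times n}$ be positive semi-definite on $\T^2$.
Then $F=Q^*Q$ for some $Q\in A^{(n+1)\times n}$.
\end{Theorem}

\begin{proof}
\emph{Step 1: a rational factor.} Diagonalize the hermitian form $F$ over
$\C(z_1,z_2)$. The diagonal entries are sums of squares in the quotient field
of $\R[T]$. If two of them, $f_1$ and $f_2$, are nonzero, then
$\langle1,1\rangle\otimes\langle1,f_2/f_1\rangle$ represents $1/f_1$ by
Theorem \ref{th:pfister}. So $f_1|a|^2+f_2|b|^2=1$ for some
$a,b\in\C(z_1,z_2)$, and the form has an orthogonal summand
$\langle1\rangle$. Repeating this, we reach a diagonal form in which all
entries but one are $0$ or $1$. The remaining entry is $|a|^2+|b|^2$ for
suitable $a,b$, again by Theorem \ref{th:pfister}. Hence $F=Q^*Q$ with a
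rational $(n+1)\times n$ matrix $Q$.

\emph{Step 2: denominators in $z_1$ only.} Use \eqref{eq:cayley} and
$R=\C(z_1)$. For large $\nu$, the matrix $Q_1=(t+i)^\nu Q$ satisfies
$Q_1^*Q_1=(1+t^2)^\nu F\in R[t]^{n\times n}$, with entries of degree at most
$2\nu$. Suppose that the first $j-1$ columns of $Q_1$ are polynomial in $t$.
Apply Lemma \ref{lem:cassels} to the $j$-th column, written in lowest terms.
Then the first $j$ columns of $UQ_1$ are polynomial. So we may assume that
$Q_1$ has entries in $R[t]$. Their degrees are at most $\nu$, since leading
terms cannot cancel on the diagonal of $Q_1^*Q_1$. Dividing by $(t+i)^\nu$,
we obtain $F=Q^*Q$ with $Q$ over $\C(z_1)[z_2^{\pm1}]$.

\emph{Step 3: removal of the poles.} We consider the poles of $Q$ in the
variable $z_1\in\C\setminus\{0\}$. There are none on the unit circle, because
$Q$ is bounded on $\T^2$. The Blaschke factors $b_a=(z_1-a)/(1-\bar az_1)$
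satisfy $b_a^*b_a=1$. After multiplying $Q$ by such factors, we may assume
that all poles satisfy $0<|z_1|<1$.

Let $a$ be a pole, of order $\mu$, and let $C$ be the value of
$(z_1-a)^\mu Q$ at $z_1=a$. Since $Q$ is regular at $1/\bar a$, the matrix
$Q^*$ is regular at $a$, and $Q^*Q=F$ gives $Q^*(a,\cdot)\,C=0$. The kernel
of $Q^*(a,\cdot)$ is a free direct summand of $\C[z_2^{\pm1}]^{n+1}$ with a
free complement, as $\C[z_2^{\pm1}]$ is a principal ideal domain. Let $k$ be
its rank, and choose $V\in SL_{n+1}(\C[z_2^{\pm1}])$ mapping it onto the span
of $\varepsilon_1,\dots,\varepsilon_k$. Let $U$ be a unitary lift of $V$ from
Lemma \ref{lem:lift}.

Only the first $k$ rows of $VC$ can be nonzero, so only the first $k$ rows of
$UQ$ can have a pole of order $\mu$ at $a$. On the other hand, $U^*U=I$ gives
$U^*(a,\cdot)=V^{-1}$. Hence the first $k$ columns of
$(UQ)^*(a,\cdot)=Q^*(a,\cdot)V^{-1}$ are zero. This means that the first $k$
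rows of $UQ$ vanish at $z_1=1/\bar a$. Therefore
$$
 Q'=\diag(b_aI_k,\,I_{n+1-k})\,UQ
$$
is regular at $1/\bar a$, and its pole at $a$ has order less than $\mu$. No
other pole order has increased, and $Q'^*Q'=F$. After finitely many such
steps no pole is left.
\end{proof}

\begin{Corollary}
Every nonnegative trigonometric polynomial in two variables is a sum of two
hermitian squares, and hence of four squares in $\R[T]$.
\end{Corollary}

Three real squares do not suffice even in the quotient field \cite{CEP}. So
the Pythagoras number of $\R[T]$ equals $4$ for $d=2$.

\subsection{Strictly positive polynomials}\label{subsec:positive}

For general $d$ we replace Step 3 by the next lemma, which removes a
denominator at the cost of additional rows. The matrices $E(v,\mu)$ in its
proof are the classical Eichler transformations.

\begin{Lemma}\label{lem:denominator}
Let $D\in\R[T]$ and $C_0\in\R$ be such that $D-1$ and $C_0-D^2$ are sums of
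$r$ hermitian squares, and let $k>r$. Let $c\in\R[T]$ be invertible modulo
$D$, and let $\xi\in D^{-1}A^k$ satisfy $|\xi|^2\in A$. Then there is a
$(1+r+k)\times(1+k)$ matrix $V$ over $A[1/D]$ with $V^*V=I$ such that
$V\binom c\xi$ has entries in $A$, and so does $V\binom0a$ for every
$a\in A^k$ with $\xi^*a\in A$.
\end{Lemma}

\begin{proof}
We work in $A\oplus A^r\oplus A^k$ and identify $A^k$ with the last summand.
The sign $\equiv$ denotes congruence modulo $D^2$. Write $D-1=|w'|^2$ with
$w'\in A^r$, and put
$$
 w=(1,w',0),\qquad x_0=(D-2,-2w',0),\qquad e=(D-2,2w',0).
$$
Then $|w|^2=D$ and $|x_0|^2=|e|^2=D^2$, and $\beta=e^*x_0=D^2-8D+8$ is
invertible modulo $D^2$. For $v\in A^k$ and $\mu\in A$, let
$E(v,\mu)=I+ve^*-ev^*+\mu ee^*$. Since $e^*v=0$ and $e^*e\equiv0$,
\begin{equation}\label{eq:eichler}
 E(v,\mu)E(v',\mu')\equiv E(v+v',\,\mu+\mu'-v^*v').
\end{equation}

Let $\Lambda$ be the set of all $v\in A^k$ for which some $E(v,\mu)$ is
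congruent to a unitary matrix $U_v$ over $A$. It is closed under addition. We
claim that $\Lambda=A^k$. If $D^2+|v|^2$ is a constant $C$, the reflections
$\tau_\pm=I-\frac2C(v\pm e)(v\pm e)^*$ are unitary over $A$. As
$(v-e)^*(v+e)\equiv C$, we have
$$
 \tau_-\tau_+\equiv I-\tfrac4C(vv^*+ee^*)+\tfrac4C(v-e)(v+e)^*
 =E\bigl(\tfrac4Cv,-\tfrac8C\bigr),
$$
so $4v/C\in\Lambda$. Fix $j\le k$. Since $k>r$, there is $v_0\in A^k$ with
$j$-th entry zero and $|v_0|^2=C_0-D^2$. Take
$v=\gamma z^\alpha\varepsilon_j\pm v_0$, with $\gamma\in\C$ and
$\alpha\in\Z^d$, and add the two results. This gives
$$
 \frac{8\gamma}{C_0+|\gamma|^2}\,z^\alpha\varepsilon_j\in\Lambda .
$$
The scalar factor takes all values in a disc around $0$, so the claim
follows. By \eqref{eq:eichler}, the commutator of $U_{b\varepsilon_1}$ and
$U_{\varepsilon_1}$ is a unitary matrix congruent to $E(0,b-b^*)$, for any
$b\in A$.

Now let $x=cx_0+D\xi$. Then $|x|^2\equiv0$ and $e^*x=c\beta$. Choose
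$v\in A^k$ with $c\beta v\equiv-D\xi$. Then
$U_vx\equiv c(x_0+\lambda\beta e)$ for some $\lambda\in A$. Taking norms
gives $c^2\beta^2(\lambda+\lambda^*)\equiv0$, so that
$\lambda\equiv(\lambda-\lambda^*)/2$. Hence $E(0,-\lambda)$ is congruent to a
unitary matrix. Multiplying $U_v$ by it, we get a unitary $U$ over $A$ with
$$
 Ux\equiv cx_0 .
$$

The matrix $H=DI-2ww^*$ satisfies $H^*H=D^2I$ and $Hx_0=(D^2,0,0)$. Define
$$
 V\binom sa=D^{-1}HU\bigl(sD^{-1}x_0+a\bigr).
$$
Then $V^*V=I$, and $V\binom c\xi=D^{-2}HUx$ has entries in $A$. If $a\in A^k$
and $\xi^*a\in A$, then $D$ divides $x^*a=(Ux)^*Ua$. Modulo $D$ we have
$Ux=-2cw$. So $D$ divides $w^*Ua$, and therefore $HUa$.
\end{proof}

\begin{Theorem}\label{th:positive}
Every strictly positive trigonometric polynomial $f$ in $d$ variables is a
sum of $r_d=4^{d+3}$ hermitian squares.
\end{Theorem}

\begin{proof}
We use induction on $d$, starting with the Fej\'er--Riesz theorem. Let
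$d\ge2$, and scale $f$ so that $f>1$. Let $B$ be the ring of real
trigonometric polynomials in the first $d-1$ variables. For large $n$, the
substitution \eqref{eq:cayley} gives $F=(1+t^2)^n(f-1)\in B[t]$. This
polynomial has degree $2n$ and a strictly positive leading coefficient. Both
$F$ and $t^{2n}F(1/t)$ are strictly positive on $\T^{d-1}\times\R$.

The algebra $B[t,u]/(u^2+F)$ has dimension $d$ and no real points. By Theorem
\ref{th:mahe}, it contains a relation $-1=\sum_{j\le s}(a_j+b_ju)^2$, where
$s=s_d$ and $a,b\in B[t]^s$. Thus
$$
 F|b|^2=1+|a|^2 .
$$
Apply the same argument to $t^{2n}F(1/t)$, replace $t$ by $1/t$, and multiply
by $t^{2\nu}$. For all large $\nu$ this gives
$$
 F|b'|^2=t^{2\nu}+|a'|^2,\qquad a',b'\in B[t]^s,\quad\deg a'\le\nu .
$$
Take $\nu$ larger than the degrees of $a$ and $Fb$, and put
$$
 y=(1,a,b,b'),\qquad y'=(1,a,Fb,t^\nu,a'),\qquad g=|y|^2 .
$$
The two identities give $Fg=|y'|^2$. The leading coefficient of $|y'|^2$ is
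at least $1$, so that of $g$ is a unit of $\mathcal R$. The vector
$y\otimes y'$ satisfies $|y\otimes y'|^2=Fg^2$. It has $(3s+1)(3s+2)$ real
entries, one of which is $1$. Keep this entry, and pair off the others as
real and imaginary parts. As $3s+2\le8\cdot2^d$, after padding with zeros we
get a vector $x$ of length $k=32\cdot4^d$ with an entry $1$ and $|x/g|^2=F$.

Lemma \ref{lem:cassels} now gives $\eta\in\mathcal R[t]^k$ with $|\eta|^2=F$.
Necessarily $\deg\eta\le n$. So $\xi=\eta/(t+i)^n$ has entries in
$\mathcal R[z_d]$, and $|\xi|^2=f-1$. Choose $D\in B$ with $D>1$ and
$D\xi\in A^k$, and a constant $C_0>D^2$. By induction, Lemma
\ref{lem:denominator} applies with $r=r_{d-1}$ and $c=1$. Hence
$f=|V\binom1\xi|^2$ is a sum of $1+16\cdot4^d+32\cdot4^d\le r_d$ hermitian
squares.
\end{proof}

The following consequence allows zeros.

\begin{Corollary}\label{cor:zeros}
Let $u_i,P,P_{ij}\in\R[T]$ and $(d+1)|P_{ij}|<P$ for $0\le i,j\le d$. Then
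$P\sum_iu_i^2+\sum_{i,j}P_{ij}u_iu_j$ is a sum of $(d+1)^2r_d$ hermitian
squares.
\end{Corollary}

\begin{proof}
The polynomial equals
$$
 \frac14\sum_{i,j}\Bigl(\Bigl(\frac P{d+1}+P_{ij}\Bigr)(u_i+u_j)^2
 +\Bigl(\frac P{d+1}-P_{ij}\Bigr)(u_i-u_j)^2\Bigr).
$$
After collecting the terms for $(i,j)$ and $(j,i)$, this is a combination of
$(d+1)^2$ squares with strictly positive coefficients. Apply Theorem
\ref{th:positive} to each coefficient.
\end{proof}

\section{Existence and constructions of tight wavelet frames}
\label{sec:frames}

We first settle the number of UEP generators for $d=2$. In subsection
\ref{subsec:transfer} we prepare the choice of $S$ in the OEP, and in
subsection \ref{subsec:all} we construct frames in arbitrary dimension.

\subsection{The optimal number of generators in dimension two}

\begin{Theorem}\label{th:UEP2}
Let $d=2$, and let the mask $p$ satisfy the sub-QMF condition. Then there are
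$q_1,\dots,q_{m+1}\in A$ satisfying the UEP. For every $M$ there is a sub-QMF
mask for which the UEP has no solution with $N\le m$.
\end{Theorem}

\begin{proof}
The first assertion follows from Theorem \ref{th:FR}, applied to the matrix
$F_1$ in \eqref{eq:FS}. For the second, define $p$ by
$$
 \tp=m^{-1/2}(a,1,\dots,1),\qquad
 a=\tfrac14(z_1+z_1^{-1}+z_2+z_2^{-1}).
$$
Then $p(\bone)=1$ and $\det F_1=1-|\tp|^2=(1-a)(1+a)/m\ge0$, so $p$ is a
sub-QMF mask. A solution with $N\le m$ would give a square matrix $Q$ with
$\det F_1=|\det Q|^2$. Up to a unit, $1-a$ equals
$z_1^2-(4-z_2-z_2^{-1})z_1+1$. This is irreducible, because
$4-z_2-z_2^{-1}$ is not a sum of two units of $\C[z_2^{\pm1}]$. Being
$*$-invariant, the prime $1-a$ occurs in $|\det Q|^2$ with even multiplicity.
But it occurs in $\det F_1$ exactly once.
\end{proof}

\begin{Remark}
As in \cite{CPSS}, the $q_j$ may have complex coefficients. If $p$ has real
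coefficients, splitting the coefficients of the $q_j$ into real and imaginary
parts gives a UEP solution with $2(m+1)$ real generators.
\end{Remark}

\begin{Remark}\label{rem:unbounded}
For $d\ge3$ the number of UEP generators is unbounded, even for fixed $M$ and
among masks for which the UEP is solvable. By \cite{CDLR}, there are ternary
forms $P$ that are sums of squares and need arbitrarily many squares. In the
mask above, take $a=1-cP(\sin\omega_1,\sin\omega_2,\sin\omega_3)$ with small
$c>0$. Then $\det F_1=(1-a)(1+a)/m$ is a sum of squares, so the UEP is
solvable by \cite[Theorem 3.4]{LS}. By the Cauchy--Binet formula, a solution
with $N$ generators makes $\det F_1$ a sum of $2\binom Nm$ real squares.
Taking the lowest order terms at $\omega=0$ shows the same for $P$.
\end{Remark}

\subsection{The transfer operator}\label{subsec:transfer}

In view of Remark \ref{rem:unbounded} and the counterexamples in
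\cite{CPSS}, we have to use the freedom in the choice of $S$ when $d\ge3$. As
in the univariate construction of \cite{CHS}, we obtain $S$ as an approximate
reciprocal of a positive polynomial derived from the transfer operator
$$
 \cL b=\tp\,[b]\,\tp^*,\qquad\hbox{that is,}\qquad
 (\cL b)_M=\sum_{\sigma\in G}|p^\sigma|^2b^\sigma .
$$
This is a positive operator on the real space $C(\T^d)$, and
$\cL(a_Mb)=a\,\cL b$. If $b\in\R[T]$ has its frequencies in a set $K$, and
$|p|^2$ in $K_0$, then $\cL b\in\R[T]$ has its frequencies in
$M^{-1}(K+K_0)$. In a suitable norm, $M^{-1}$ is a strict contraction. Hence
there is a finite-dimensional $\cL$-invariant space $\cE\subset\R[T]$ such
that, for each $b\in\R[T]$, we have $\cL^nb\in\cE$ for all large $n$.

We consider two hypotheses.
\begin{itemize}
\item[(a)] There is a nonnegative $S_0\in\R[T]$ with $S_0(\bone)=1$ and
$F_{S_0}\ge0$.
\item[(b)] $\phi$ is stable. In this case we put $S_0=1$.
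\end{itemize}
Hypothesis (a) is the oblique sub-QMF condition of \cite{HLO}, for a
polynomial $S_0$. Every sub-QMF mask satisfies it with $S_0=1$. The point of
the next lemma is that $g$ can be prescribed freely, apart from its zero set.

\begin{Lemma}\label{lem:W}
Assume (a) or (b). There is a real algebraic set $Z\subset\T^d$ containing
$\bone$ with the following property. For every nonnegative $g\in\R[T]$ with
zero set $Z$, there is a strictly positive $W\in\R[T]$ such that
$$
 W-\cL W=g,\qquad S_0W=1\ \hbox{ on }Z .
$$
The set $Z$ can be chosen finite if (b) holds, or if $S_0=1$ and $f_p\ge0$
has finitely many zeros.
\end{Lemma}

\begin{proof}
It suffices to find $Z$ and a nonnegative $h\in\R[T]$, with $\cL h=h$ and
$S_0h=1$ on $Z$, such that every $g$ as above satisfies
\begin{equation}\label{eq:decay}
 \cL^ng\to0,\qquad\cL^ng=0\ \hbox{ on }Z\quad(n\ge0).
\end{equation}
Indeed, the iterates $\cL^ng$ span a finite-dimensional space, so they then
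decay geometrically. Thus $W=h+\sum_{n\ge0}\cL^ng$ lies in $\R[T]$. It
satisfies both identities, and $W\ge h+g>0$.

Assume (b), and take $h=\Phi$ and $Z=\{\bone\}$. The refinement equation
gives
$$
 \cL^n(b\Phi)(\be^{-i\omega})=\sum_{\alpha\in\Z^d}
 b\bigl(\be^{-i(M^T)^{-n}(\omega+2\pi\alpha)}\bigr)\,
 |\widehat\phi(\omega+2\pi\alpha)|^2,\qquad b\in C(\T^d).
$$
It also gives $\widehat\phi(2\pi\alpha)=\widehat\phi(2\pi(M^T)^n\alpha)$ for
all $n\ge0$, so $\widehat\phi(2\pi\alpha)=0$ for $\alpha\ne0$ by the
Riemann--Lebesgue lemma. Thus $\Phi(\bone)=1$. The choice $b=1$ shows
$\cL\Phi=\Phi$, and the choice $b=g/\Phi$ yields \eqref{eq:decay} by
dominated convergence.

Assume (a). On the dense set where $S_0$ and $[S_0]$ are invertible, test
$F_{S_0}\ge0$ with the vector $[S_0]^{-1}\tp^*$. This gives
$\lambda-S_0\lambda^2\ge0$ for $\lambda=\tp\,[S_0]^{-1}\tp^*\ge0$, so
$S_0\lambda\le1$. If $b$ is continuous and $S_0b\le1$, then
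$\cL b\le\lambda$ on this set. Therefore the closed convex set
$$
 \cK=\{b\in C(\T^d):S_0b\le1\}
$$
is $\cL$-invariant. The nonnegative elements of $\cK\cap\cE$ are uniformly
bounded near $\bone$, so they form a bounded subset of $\cE$. As $\cK$
contains a positive constant, the norms $\|\cL^n\|=\|\cL^n1\|_\infty$ are
bounded. Hence the means $\frac1n\sum_{j<n}\cL^j$ converge on $\cE$, then on
$\R[T]$, and then strongly on $C(\T^d)$. Their limit $\Pi$ is a positive
operator with range in $\cE$, and $\cL\Pi=\Pi$, $\Pi\cK\subset\cK$.

The functions $\Pi(\min\{1/S_0,n\})$ form an increasing sequence of
nonnegative elements of $\cK\cap\cE$. Let $h\in\cK\cap\cE$ be their limit.
Then $\cL h=h$, and $\Pi b\le h$ for all $b\in\cK$. Put $w=1-S_0h\ge0$, and
let $Z$ be the zero set of $w$. For $\kappa=1/\max S_0$ we have
$h+\kappa w\in\cK$. It follows that $h+\kappa\Pi w\le h$, so $\Pi w=0$. It
also follows that $h+\kappa\cL^nw\in\cK$, so $\cL^nw=0$ on $Z$. Since
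$p(\bone)=1$, we have $\cL^nw(\bone)\ge w(\bone)$ for all $n$, and
$\Pi w=0$ gives $\bone\in Z$.

For each $\epsilon>0$ there is a constant $C$ with $g\le\epsilon+Cw$. Hence
$\cL^ng=0$ on $Z$, and $\Pi g=0$. The latter implies that the integrals of
the nonnegative functions $\cL^ng$ tend to zero along a subsequence. All
norms on $\cE$ are equivalent and the $\|\cL^n\|$ are bounded, so
$\cL^ng\to0$. This proves \eqref{eq:decay}. Finally, if $S_0=1$, then
$h=\cL h\le\cL1\le1$. So $1-\cL1$ vanishes on $Z$, and the last assertion
follows from $(1-\cL1)_M=f_p$.
\end{proof}

\subsection{Existence in every dimension}\label{subsec:all}

Put $c_d=(d+2)^2\,4^{d+3}$.

\begin{Theorem}\label{th:main}
Let $d\ge1$, and let the mask $p$ satisfy the sum rules of order $\ell\ge0$.
Assume that $p$ satisfies the sub-QMF condition, or more generally (a), or
that $\phi$ is stable. Then there are a strictly positive $S\in\R[T]$ with
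$S(\bone)=1$ and $q_1,\dots,q_N\in A$ satisfying \eqref{eq:OEP}, such that
the resulting compactly supported tight wavelet frame has $\ell$ vanishing
moments. One can achieve
\begin{itemize}
\item[(i)] $N\le c_d\,m$ in all cases;
\item[(ii)] $N\le m+c_d$, if $\phi$ is stable, or if $f_p\ge0$ has finitely
many zeros;
\item[(iii)] $N\le m+1$, if $d=2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $r=r_d$, and take $Z$ from Lemma \ref{lem:W}. By Kronecker's theorem, the
vanishing ideal of $Z$ in $\R[T]$ is the radical of an ideal
$J=(u_0,\dots,u_d)$. Replacing the $u_i$ by powers, we may assume that
$u_i=O(|\omega|^\ell)$ at $\omega=0$. Let $W$ be given by Lemma \ref{lem:W}
for
$$
 g=u_0^2+\dots+u_d^2 .
$$
We will construct $S>0$ and a factorization \eqref{eq:FS} with
\begin{equation}\label{eq:SW}
 SW-1\in J^2 .
\end{equation}
This implies $S(\bone)=1$, and it gives the vanishing moments. Indeed,
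$$
 W_M-|p|^2W=g_M+\sum_{\sigma\ne0}|p^\sigma|^2W^\sigma=O(|\omega|^{2\ell}).
$$
Multiplying by $SS_M$ and using \eqref{eq:SW}, we get
$\sum_j|q_j|^2=S-S_M|p|^2=O(|\omega|^{2\ell})$.

\medskip
\emph{Proof of (i).} The polynomial $v=1-S_0W$ vanishes on $Z$. So some power
$y=v^n$, $n\ge1$, has the form $y=\sum_ia_iu_i$ with $a_i\in\R[T]$. For
$b\in\R[T]$, put
$$
 S=S_0(1+v+\dots+v^{2n-1})+by^2,\qquad\epsilon=bW-1 .
$$
Then $SW=1+\epsilon y^2$, so \eqref{eq:SW} holds. By the Weierstrass theorem
we can choose $b$ such that the polynomial $\epsilon$ is strictly positive
and uniformly as small as we wish. Then $S\ge1/W>\delta$, where
$\delta=1/(2\max W)$. We take $\epsilon$ so small that
$$
 W':=W-\epsilon y^2/\delta>0,\qquad(d+1)\,\epsilon\,|a_ia_j|<\delta
 \quad\hbox{for all }i,j .
$$
By the definition of $W'$,
$$
 (S-\delta)W+\delta W'=1,\qquad
 (S-\delta)W^2+\delta W'^2=W-\epsilon W'y^2 .
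$$
Put $Y=I-S[W]\tp^*\tp$ and $Y'=I-S[W']\tp^*\tp$. These are polynomial
substitutes for the rational matrices used in \cite{HLO,LS}. The last two
identities give
$$
 Y^*[S-\delta]Y+\delta\,Y'^*Y'
 =[S]-2S\,\tp^*\tp+S^2\cL(W-\epsilon W'y^2)\,\tp^*\tp .
$$
Since $\cL W=W-g$ and $S-S^2W=-S\epsilon y^2$, we obtain
$$
 F_S=Y^*[S-\delta]Y+\delta\,Y'^*Y'
 +(S^2g-S\epsilon y^2)\,\tp^*\tp+S^2\cL(\epsilon W'y^2)\,\tp^*\tp .
$$
By Theorem \ref{th:positive}, $S-\delta=\sum_{j\le r}|\theta_j|^2$ and
$\epsilon W'=\sum_{j\le r}|\eta_j|^2$ with $\theta_j,\eta_j\in A$. Thus
$[S-\delta]=\sum_j[\theta_j]^*[\theta_j]$, and the first two terms have
polynomial factors with $mr$ and $m$ rows. The third term needs $(d+1)^2r$
rows, by Corollary \ref{cor:zeros} with $P=S^2$ and
$P_{ij}=-S\epsilon a_ia_j$. The fourth needs $mr$ rows, because
$\cL(\epsilon W'y^2)=\sum_j|\tp\,[\eta_jy]|^2$. Stacking these factors gives
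\eqref{eq:FS} with $N=(2r+1)m+(d+1)^2r\le c_dm$.

\medskip
\emph{Proof of (ii).} Now $Z$ is finite, and we choose $S$ to be a square.
Let $y_\nu$ run through the products $u_iu_j\,(u_{i'}u_{j'})_M$, and let
$J'\subset J^2$ be the ideal they generate. The complex zeros of $J'$ are the
points of $Z$ and their preimages under $\omega\mapsto M^T\omega$. They form
a finite subset $Z'$ of $\T^d$. So $\R[T]/J'$ is a product of artinian local
rings with residue field $\R$. As $W>0$, there is $\theta_0\in\R[T]$,
positive on $Z'$, such that
$$
 1-\theta_0^2W=\sum_\nu a_\nu^0y_\nu,\qquad a_\nu^0\in\R[T].
$$
Adding a large multiple of $\sum y_\nu^2$ to $\theta_0$, we may assume
$\theta_0>0$. For $b_\nu\in\R[T]$, put $\theta=\theta_0+\sum b_\nu y_\nu$ and
$S=\theta^2$. Then
$$
 1-SW=\sum_\nu a_\nu y_\nu,\qquad a_\nu=a_\nu^0-b_\nu W(\theta+\theta_0),
$$
so \eqref{eq:SW} holds. If the $b_\nu$ tend uniformly to
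$a_\nu^0/(W^{1/2}+W\theta_0)$, then $\theta\to W^{-1/2}$ and $a_\nu\to0$
uniformly. In particular, we may assume $\theta>0$. Let $D>1$ be a constant
multiple of $\det[\theta]$.

We have $1/S=W+\sum a_\nu y_\nu/S$. The form of the $y_\nu$ and the rule
$\cL(a_Mb)=a\,\cL b$ give
$$
 \frac1S-\cL\Bigl(\frac1S\Bigr)=g+\sum_{i,j}e_{ij}u_iu_j,
$$
where each $e_{ij}$ is a sum of terms $a_\nu(u_{i'}u_{j'})_M/S$ and
$-\cL(a_\nu u_{i'}u_{j'}/S)$. Since $[1/S]=[\theta]^{-2}$, we have
$D^2Se_{ij}\in\R[T]$. Moreover, $e_{ij}\to0$ uniformly in the above limit.
Fix the $b_\nu$ such that $(d+1)|e_{ij}|<1$.

As $D$ has no zero on the finite set $Z$, we have $J+(D)=\R[T]$. So some
$c=\sum\gamma_iu_i$, with $\gamma_i\in\R[T]$, is invertible modulo $D$.
Multiplying $c$ by a small positive constant, we may assume that
$(d+1)|S^2e_{ij}-\gamma_i\gamma_j|<S^2$. Corollary \ref{cor:zeros}, with
$P=D^2S^2$ and $P_{ij}=D^2(S^2e_{ij}-\gamma_i\gamma_j)$, yields
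$$
 S-S^2\cL(1/S)-c^2=|\eta|^2,\qquad\eta\in D^{-1}A^{(d+1)^2r}.
$$
Let $k=m+(d+1)^2r$, and define a vector $\xi\in D^{-1}A^k$, a $k\times m$
matrix $\Theta$ and a $(1+k)\times m$ matrix $Q_0$ by
$$
 \xi=\binom{-S[\theta]^{-1}\tp^*}{\eta},\qquad
 \Theta=\binom{[\theta]}0,\qquad
 Q_0=\binom0\Theta+\binom c\xi\,\tp .
$$
Then $c^2+|\xi|^2=S$, $\xi^*\Theta=-S\tp$ and $\Theta^*\Theta=[S]$. Hence
$Q_0^*Q_0=F_S$. By Theorem \ref{th:positive}, Lemma \ref{lem:denominator}
applies to $D$, $c$ and $\xi$. The resulting isometry $V$ makes $\binom c\xi$
and all columns of $\binom0\Theta$ polynomial. So $Q=VQ_0$ has entries in $A$
and satisfies \eqref{eq:FS}, with $N=1+r+k\le m+c_d$.

\medskip
\emph{Proof of (iii).} Take $S$ from (i). Then $F_S\ge0$, and Theorem
\ref{th:FR} gives a factor with $m+1$ rows.
\end{proof}

Since \eqref{eq:FS} implies $F_S\ge0$, we obtain a characterization in which
sums of squares no longer appear.

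\begin{Corollary}
In every dimension, a mask $p$ admits trigonometric polynomials
$S,q_1,\dots,q_N$ as in Theorem \ref{th:OEP} if and only if it satisfies (a).
\end{Corollary}

\begin{Example}
The mask of the butterfly scheme, with $M=2I_2$, satisfies the sub-QMF
condition, and a UEP frame with $13$ generators is constructed for it in
\cite{CPSS}. By Theorem \ref{th:UEP2}, $5$ generators suffice. The mask
satisfies the sum rules of order $4$, so Theorem \ref{th:main} also gives a
frame with $5$ generators and $4$ vanishing moments.
\end{Example}

\begin{Example}
The trivariate masks built in \cite{CPSS} from the Motzkin polynomial satisfy
the sub-QMF condition and the sum rules of order $6$, and they admit no
polynomial solution of the UEP. By Theorem \ref{th:main}, their refinable
functions nevertheless yield compactly supported tight wavelet frames with
$6$ vanishing moments.
\end{Example}

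\begin{Remark}
We do not know whether the additive bound (ii) holds under (a) alone. The
proof gives it whenever the set $Z$ in Lemma \ref{lem:W} is finite.
\end{Remark}

\end{document}
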